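\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Rev}{\text{\normalfont\scshape Rev}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Revenue Continuity by Counting Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Nisan showed that the optimal revenues from two random valuations $X$
and $Y$ on $k$ additive goods satisfy
\[
\left|\sqrt{\Rev(X)}-\sqrt{\Rev(Y)}\right|\leq\sqrt{\W(X,Y)},
\]
where $\W$ is the Wasserstein distance. We prove this, in full generality, in
one paragraph. Each valuation is measured in its own unit of money, the square
root of its revenue. The squared left-hand side is then a difference of prices
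times a difference of quantities, which incentive compatibility bounds
directly. There is no discount rate to optimize and there are no separate
cases. The same viewpoint yields the least possible distance between two
valuations with given revenues.
\end{abstract}

\section{Introduction}

A seller has a menu that earns \$100 per buyer, on average, in one market. In a
second market no menu earns more than \$49. How different must the two markets
be?

Let her quote the prices on her menu in \emph{tokens}, which she sells for \$10
each. Nothing has changed in the first market, and so a buyer there spends $10$
tokens on average. Let her now take the same menu to the second market, and
sell the tokens there for \$7 each. As she cannot earn more than \$49, a buyer
there spends at most $7$ tokens on average. Pair the buyers of the two markets
in any way. The first buyer in a pair takes, on average, at least $3$ tokens
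more than the second, although each token costs him \$3 more. What these extra
tokens buy must therefore be worth, on average, at least $3\times\$3=\$9$ more
to him than to the second buyer. The valuations are thus at least
$(\sqrt{100}-\sqrt{49})^{2}$ apart.

This example already contains the whole proof of the following result. Let
$\Rev(X)$ be the optimal revenue from selling $k$ goods to an additive buyer
with random valuation $X$, and let $\W$ be the Wasserstein distance for the
$\ell_{1}$-norm (see Section \ref{s:model} for the definitions).

\begin{theorem}[Hart and Nisan \cite{HN25}]\label{th:main}
Let $X$ and $Y$ be $k$-good random valuations with $\W(X,Y)<\infty$. If one of
$\Rev(X)$ and $\Rev(Y)$ is finite then so is the other, and
\[
\left|\sqrt{\Rev(X)}-\sqrt{\Rev(Y)}\right|\leq\sqrt{\W(X,Y)}.
\]
\end{theorem}

The values of the goods may be correlated, unbounded, and nonintegrable, and
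optimal mechanisms need not exist. The proof is in Section \ref{s:proof}.

The idea of lowering all prices by a common factor and comparing two incentive
constraints is well known. It appears in \cite{BBHM08}, where it is credited to
Nisan, and it underlies the work of Madar\'{a}sz and Prat \cite{MP17} on
misspecified models and the continuity theorem of Hart and Reny \cite{HR19}.
Closest to us is the proof in \cite{HN25}, which derives
\begin{equation}
\Rev(X)\leq\lambda\,\Rev(Y)+\frac{\lambda}{\lambda-1}\W(X,Y)
\quad\text{for every }\lambda>1 \label{eq:old}
\end{equation}
and then minimizes over $\lambda$; the square roots come out of this
minimization. Rahme, Jelassi, and Weinberg \cite[Proposition 1]{RJW21} had
earlier obtained a square-root bound for approximately incentive-compatible
mechanisms by the same kind of optimization.

We use the same two incentive constraints. What we add is the choice of units,
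which resembles the normalization in the textbook proofs of the H\"{o}lder and
Minkowski inequalities. Revenue is price times quantity, and we choose the
token that makes these two factors \emph{equal}. The incentive constraints then
give the final inequality, and both (\ref{eq:old}) and its minimization drop
out.

Tokens also show what Theorem \ref{th:main} gives away: it tests the second
market at one token price only. Using a whole range of prices gives the exact
answer to our opening question.

\begin{theorem}\label{th:exact}
Let $X$ and $Y$ be $k$-good random valuations whose revenues $r_{X}:=\Rev(X)$
and $r_{Y}:=\Rev(Y)$ satisfy $0<r_{Y}\leq r_{X}<\infty$. Then
\[
\W(X,Y)\geq r_{X}-r_{Y}-r_{Y}\ln\frac{r_{X}}{r_{Y}}.
\]
For every such pair of revenues there are one-good valuations that give
equality.
\end{theorem}

For one good with bounded values, this can be read off the solution of the
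robust pricing problem on a Wasserstein ball by Chen, Hu, and Wang
\cite[Theorem 4]{CHW24} (restated in \cite[Lemma 1]{MLL26}; see also
\cite{LLY19}). We are not aware of an earlier statement for multiple goods.
Theorem \ref{th:exact} is proved in Section \ref{s:exact}, and plays no part in
the proof of Theorem \ref{th:main}. Section \ref{s:other} covers restricted
classes of mechanisms and other sets of allocations.

\section{The Model}\label{s:model}

We work in the setting of \cite{HN25}. A \emph{$k$-good random valuation} is a
random variable $X$ with values in $\mathbb{R}_{+}^{k}$. A \emph{mechanism}
$\mu=(q,s)$ consists of Borel functions
$q:\mathbb{R}_{+}^{k}\rightarrow[0,1]^{k}$, the allocation, and
$s:\mathbb{R}_{+}^{k}\rightarrow\mathbb{R}_{+}$, the
payment,\footnote{Allowing negative payments changes nothing below: IC at $0$
gives $s(x)\geq s(0)$ for all $x$, so payments are still bounded from below.}
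that are \emph{incentive compatible} (IC) and \emph{individually rational}
(IR):
\[
q(x)\cdot x-s(x)\geq q(z)\cdot x-s(z)\quad\text{and}\quad
q(x)\cdot x-s(x)\geq0
\]
for all $x,z\in\mathbb{R}_{+}^{k}$. Its revenue from $X$ is
$R(\mu;X):=\E[s(X)]$, and the \emph{optimal revenue} is
$\Rev(X):=\sup_{\mu}R(\mu;X)\in[0,\infty]$.

A \emph{coupling} of $X$ and $Y$ places them on one probability space, keeping
the distribution of each. The \emph{Wasserstein distance} $\W(X,Y)$ is the
infimum of $\E[\Vert X-Y\Vert_{1}]$ over all couplings.

Revenue scales with the unit of money:
\begin{equation}
\Rev(X/t)=\Rev(X)/t\quad\text{for every }t>0. \label{eq:units}
\end{equation}
Indeed, given $\mu=(q,s)$, let $\mu_{t}(x):=(q(x/t),\,t\,s(x/t))$; this is
$\mu$ with payments made in tokens that cost $t$ each. The IC and IR
constraints of $\mu_{t}$ at $x$ are those of $\mu$ at $x/t$, multiplied by $t$.
So $\mu\mapsto\mu_{t}$ is a bijection on mechanisms (with inverse
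$\mu\mapsto\mu_{1/t}$), and $R(\mu_{t};X)=t\,R(\mu;X/t)$.

\section{The Square-Root Bound}\label{s:proof}

Theorem \ref{th:main}, including its finiteness claim, says that no interval
longer than $\sqrt{\W(X,Y)}$ fits strictly between the square roots of the two
revenues. By symmetry, we thus have to show that
\[
\sqrt{\Rev(Y)}<b<a<\sqrt{\Rev(X)}\quad\text{implies}\quad
\E[\Vert X-Y\Vert_{1}]\geq(a-b)^{2}
\]
for every coupling of $X$ and $Y$.

\bigskip

\begin{proof}[Proof of Theorem \ref{th:main}]
By (\ref{eq:units}), $\Rev(X/a)>a$ and $\Rev(Y/b)<b$. So some mechanism $(q,s)$
collects more than $a$ from $X/a$ and, like every mechanism, less than $b$ from
$Y/b$. Let
\[
G:=q(X/a)-q(Y/b)\quad\text{and}\quad T:=s(X/a)-s(Y/b)
\]
be the extra goods and the extra tokens; then $G\in[-1,1]^{k}$
and\footnote{The expectation of $T$ is well defined, possibly $+\infty$,
because $s(Y/b)$ is integrable.} $\E[T]>a-b$. IC at $X/a$ says that
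$G\cdot X\geq aT$, and IC at $Y/b$ says that $G\cdot Y\leq bT$. Hence
\begin{equation}
\Vert X-Y\Vert_{1}\geq G\cdot(X-Y)\geq(a-b)\,T, \label{eq:tokens}
\end{equation}
and taking expectations gives $\E[\Vert X-Y\Vert_{1}]\geq(a-b)^{2}$.
\end{proof}

\bigskip

\noindent\textbf{Remarks.} \emph{(a)} The second inequality in
(\ref{eq:tokens}) is the usual monotonicity of IC allocations (see
\cite{Roc87}), with tokens treated as one more good. Up to a change of units,
(\ref{eq:tokens}) is Lemma 1 of \cite{HN25} with $\lambda=a/b$. The saving is
in what comes next. In \cite{HN25} the lemma is turned into the family of
bounds (\ref{eq:old}) (Lemma 2); then the minimizing $\lambda$ is computed,
with $\Rev(Y)=0$ and $\W(X,Y)=0$ treated separately (Proposition 3). In our
units, the expectation of (\ref{eq:tokens}) is already the theorem.

\emph{(b)} The proof retains the explicit discount of
\cite[Section 5, Remark (e)]{HN25}. Let $R(\mu;X)=a^{2}$ with $0<a<\infty$, let
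$0<\delta<a^{2}$, and put $b:=a-\sqrt{\delta}$. The mechanism
$(q,s):=\mu_{1/a}$ has $\E[s(X/a)]=a$. If $\W(X,Y)\leq\delta$ then
(\ref{eq:tokens}), which holds for every mechanism and coupling, gives
$\E[s(Y/b)]\geq a-\delta/(a-b)=b$. Multiplying by $b$, we get
\[
R(\mu_{b/a};Y)\geq\left(\sqrt{R(\mu;X)}-\sqrt{\delta}\right)^{2}
\]
simultaneously for all $Y$ within distance $\delta$ of $X$.

\section{The Exact Bound}\label{s:exact}

Return to the opening example, and plot the average demand for tokens against
their price $t$. In the first market the demand is at least $10$ for all
$t\leq10$; in the second it lies below the hyperbola $49/t$. Theorem
\ref{th:main} counts the square $[7,10]\times[7,10]$ between these two curves.
Theorem \ref{th:exact} counts the entire region between them, from $t=4.9$ to
$t=10$.

\bigskip

\begin{proof}[Proof of Theorem \ref{th:exact}]
Put $c:=r_{Y}/r_{X}\in(0,1]$. Fix a mechanism $(q,s)$ and
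$x,y\in\mathbb{R}_{+}^{k}$, and let
\[
u(t):=\sup_{z\in\mathbb{R}_{+}^{k}}\,\bigl(q(z)\cdot y-t\,s(z)\bigr)
\]
be the payoff of $y$ when a token costs $t>0$. By IC the supremum is attained
at $z=y/t$. So $u$ is finite and convex, and $-s(y/t)$ is a subgradient of $u$
at $t$. A finite convex function on an open interval is the integral of its
subgradients \cite[Corollary 24.2.1]{Roc70}, and therefore
$u(c)-u(1)=\int_{c}^{1}s(y/t)\,\mathrm{d}t$. Next,
\begin{align*}
u(c)&\geq q(x)\cdot y-c\,s(x),\\
u(1)&=q(y)\cdot y-s(y)\leq q(y)\cdot(y-x)+q(x)\cdot x-s(x),
\end{align*}
the first line by taking $z=x$, and the second by IC at $x$. Subtracting, and
using $q(x)-q(y)\in[-1,1]^{k}$, we get
\[
(1-c)\,s(x)\leq\int_{c}^{1}s(y/t)\,\mathrm{d}t+\Vert x-y\Vert_{1}.
\]
Now take expectations under any coupling of $X$ and $Y$. Since
$\E[s(Y/t)]\leq r_{Y}/t$ by (\ref{eq:units}), Tonelli's theorem gives
\[
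(1-c)\,\E[s(X)]\leq r_{Y}\ln(1/c)+\E[\Vert X-Y\Vert_{1}].
\]
The supremum of the left-hand side over mechanisms is $r_{X}-r_{Y}$, and taking
the infimum over couplings yields the inequality.

For equality, let $k=1$, $X\equiv r_{X}$, and $Y:=\min\{r_{Y}/U,\,r_{X}\}$ with
$U$ uniform on $(0,1)$ (the familiar truncated equal-revenue valuation).
Myerson's one-good formula $\Rev(Z)=\sup_{p\geq0}p\,\mathbb{P}[Z\geq p]$
\cite{Mye81} gives $\Rev(X)=r_{X}$ and $\Rev(Y)=r_{Y}$. Finally,
$\W(X,Y)=r_{X}-\E[Y]=r_{X}-r_{Y}-r_{Y}\ln(r_{X}/r_{Y})$.
\end{proof}

\bigskip

\noindent\textbf{Remark.} Let $\theta:=\sqrt{r_{X}/r_{Y}}$. Theorem
\ref{th:main} bounds $\W(X,Y)$ from below by $r_{Y}(\theta-1)^{2}$, and Theorem
\ref{th:exact} adds $2r_{Y}(\theta-1-\ln\theta)$ to this. The gain is strictly
positive for $\theta>1$, and the ratio of the two bounds tends to $2$ as
$\theta\rightarrow1$.

\section{Other Mechanisms and Allocations}\label{s:other}

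The extensions of Theorem \ref{th:main} in \cite[Sections 6 and 7]{HN25} have
the same proof. First, the set of mechanisms entered only through IC and
(\ref{eq:units}). So $\Rev$ may be replaced by the optimal revenue within any
nonempty class that is closed under $\mu\mapsto\mu_{t}$ for all $t>0$, such as
the deterministic mechanisms or those with at most $m$ menu entries.

Second, the cube $[0,1]^{k}$ entered only through the first inequality in
(\ref{eq:tokens}). If the allocations lie instead in a nonempty compact set
$\Gamma\subset\mathbb{R}_{+}^{k}$, as they do for a unit-demand buyer, then
\[
G\cdot z\leq\rho_{\Gamma}(z):=\max_{g\in\Gamma}g\cdot z-\min_{g\in\Gamma}
g\cdot z
\]
for every $z\in\mathbb{R}^{k}$, and the theorem holds with $\rho_{\Gamma}$ in
place of $\Vert\cdot\Vert_{1}$ in the definition of $\W$. Both observations
apply to the inequality of Theorem \ref{th:exact} as well.

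\begin{thebibliography}{BBHM08}

\bibitem[BBHM08]{BBHM08} M.-F. Balcan, A. Blum, J. D. Hartline, and Y. Mansour.
Reducing mechanism design to algorithm design via machine learning.
\emph{Journal of Computer and System Sciences}, 74:1245--1270, 2008.

\bibitem[CHW24]{CHW24} Z. Chen, Z. Hu, and R. Wang. Screening with limited
information: A dual perspective. \emph{Operations Research}, 72, 2024.

\bibitem[HN25]{HN25} S. Hart and N. Nisan. The root of revenue continuity.
arXiv:2507.15735, 2025.

\bibitem[HR19]{HR19} S. Hart and P. J. Reny. The better half of selling
separately. \emph{ACM Transactions on Economics and Computation}, 7(4), 2019.

\bibitem[LLY19]{LLY19} Y. Li, P. Lu, and H. Ye. Revenue maximization with
imprecise distribution. arXiv:1903.00836, 2019.

\bibitem[MLL26]{MLL26} S. Ma, D. Z. Long, and L. Lu. From optimization to
satisficing: Robust screening under distributional ambiguity.
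arXiv:2605.17741, 2026.

\bibitem[MP17]{MP17} K. Madar\'{a}sz and A. Prat. Sellers with misspecified
models. \emph{Review of Economic Studies}, 84:790--815, 2017.

\bibitem[Mye81]{Mye81} R. B. Myerson. Optimal auction design.
\emph{Mathematics of Operations Research}, 6:58--73, 1981.

\bibitem[RJW21]{RJW21} J. Rahme, S. Jelassi, and S. M. Weinberg. Auction
learning as a two-player game. In \emph{International Conference on Learning
Representations}, 2021. arXiv:2006.05684.

\bibitem[Roc70]{Roc70} R. T. Rockafellar. \emph{Convex Analysis}. Princeton
University Press, 1970.

\bibitem[Roc87]{Roc87} J.-C. Rochet. A necessary and sufficient condition for
rationalizability in a quasi-linear context. \emph{Journal of Mathematical
Economics}, 16:191--200, 1987.

\end{thebibliography}

\end{document}
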